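\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The rainbow Hajnal--Szemer\'edi theorem for cliques of every size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t\mid n$ and $m=\frac nt\binom t2$, and let $G_1,\dots,G_m$ be graphs on the same $n$ vertices, each of minimum degree at least $(1-\frac1t)n$. Cheng, Han, Wang and Wang conjectured that one can pick an edge from each $G_i$ so as to form a $K_t$-factor, and proved an asymptotic version for fixed $t$. We prove the conjecture for all but finitely many pairs $(n,t)$. More precisely, it holds
\begin{enumerate}
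\item for every $t$, once $n$ exceeds an absolute constant;
\item for every $n$, once $t\ge10^{20}$.
\end{enumerate}
The degree condition is exact, and no relation between the sizes of $t$ and $n$ is assumed. The main tool is a repair theorem, which completes a near-factor by moving few vertices while keeping distinct colors on the pairs that are hard to color.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Rainbow clique-factors}
Many extremal theorems about a single graph remain true when each edge of the desired subgraph has to come from a different host graph.

\begin{definition}
A \emph{graph system} $\mathbf G=\{G_1,\dots,G_m\}$ is a family of graphs, with repetitions allowed, on a common vertex set $V$. The indices are called \emph{colors}. A \emph{rainbow coloring} of a set $E\subseteq\binom V2$ is an injection $\varphi:E\to[m]$ with $e\in G_{\varphi(e)}$ for all $e\in E$. A graph on $V$ is \emph{rainbow} if its edge set has such a coloring.
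\end{definition}

Joos and Kim \cite{JK} showed that minimum degree $n/2$ in every color forces a rainbow Hamilton cycle when $m=n$, and a rainbow perfect matching when $m=n/2$. We consider \emph{$K_t$-factors}, that is, spanning unions of disjoint copies of $K_t$. For one host graph the answer is classical.

\begin{theorem}[Hajnal--Szemer\'edi \cite{HS}; Corr\'adi--Hajnal \cite{CH} for $t=3$]\label{hs}
If $t\mid n$, then minimum degree at least $(1-\frac1t)n$ forces a $K_t$-factor in an $n$-vertex graph.
\end{theorem}

Cheng, Han, Wang and Wang proposed the following extension; see also \cite[Conjecture 3.11]{SWW}.

\begin{conjecture}[\cite{CHWW}]\label{conj}
Let $t\ge2$, $t\mid n$ and $m=\frac nt\binom t2$. Every $n$-vertex system $\{G_1,\dots,G_m\}$ with $\delta(G_c)\ge(1-\frac1t)n$ for all $c$ has a rainbow $K_t$-factor.
\end{conjecture}

They obtained the conclusion when $\delta(G_c)\ge(1-\frac1t+\eps)n$ and $n\ge n_0(t,\eps)$. Montgomery, M\"uyesser and Pehova \cite{MMP} did so independently, as part of a theorem on factors of an arbitrary fixed graph.

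\subsection{Our results}
These results differ from Theorem~\ref{hs} in two ways: the degree has an error term, and the cliques must be small compared with $n$. We remove both restrictions together.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$, let $t\ge2$ be any divisor of $n$, and let $m=\frac nt\binom t2$. Every $n$-vertex system $\{G_1,\dots,G_m\}$ with $\delta(G_c)\ge(1-\frac1t)n$ for all $c$ has a rainbow $K_t$-factor.
\end{theorem}

The main point is that $n_0$ does not depend on $t$. So Conjecture~\ref{conj} can fail for only finitely many pairs $(n,t)$; we do not settle these. The uniformity comes from the next theorem, which proves the conjecture in full for large cliques.

\begin{theorem}\label{large}
Conjecture~\ref{conj} holds for every $t\ge10^{20}$ and every $n$ divisible by $t$.
\end{theorem}

For $n>t$ the degree cannot be lowered by one: take every $G_c$ to be $K_n$ with the edges inside a fixed set of $n/t+1$ vertices removed.

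\medskip
\noindent\textbf{Related work.}
Gupta, Hamann, M\"uyesser, Parczyk and Sgueglia \cite{GHMPS} gave a general method for asymptotic rainbow Dirac-type theorems. Exact thresholds for rainbow perfect matchings in hypergraphs appear in \cite{LWY,You}, and a stability theorem for rainbow Hamilton cycles in \cite{CS}. The survey \cite{SWW} describes further results. Shorter proofs of Theorem~\ref{hs} are due to Kierstead and Kostochka \cite{KK}, to Kierstead, Kostochka, Mydlarz and Szemer\'edi \cite{KKMS}, and recently to DeBiasio \cite{DeB}. Our main tool builds on the first two.

\section{Proof ideas and a general repair theorem}

The case $t=2$ is the matching theorem of \cite{JK}, which holds for every even $n$. From now on $t\ge3$, $n=kt$ and $m=k\binom t2$, and $\mathbf G$ is a system on $V$ as in Conjecture~\ref{conj}. Thus the complement $H_c$ of $G_c$ has maximum degree at most $k-1$. The \emph{list} of a pair $e\in\binom V2$ is $L(e)=\{c:e\in G_c\}$. For nonempty $P\subseteq[m]$, put
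\[
\mu_P(e)=|P\setminus L(e)|/|P|.
\]

\begin{definition}
A \emph{factor} is a partition of $V$ into $k$ \emph{classes} of size $t$. A \emph{near-factor} is a partition of $V$ into $k-1$ classes of size $t$, a \emph{hole} of size $t-1$, and one \emph{spare} vertex. We identify a partition with the set of pairs that lie inside its parts.
\end{definition}

No adjacency is required in this definition. We want a factor whose $m$ lists satisfy Hall's condition. This may fail because too many pairs have short lists, or because some colors occur in too few lists. The following theorem handles the first difficulty. In our applications $\Gamma$ consists of pairs with short lists. Put
\[
\rho=5\min\{k,t\}^2(1+\ln k)^2.
\]

\begin{theorem}[Repair Theorem]\label{repair}
Let $d\ge2$ be an integer, let $r\ge\max\{k/2,4d\}$, let $\Gamma$ be a graph on $V$, and let $P_0\subseteq[m]$. Suppose that
\begin{enumerate}
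\item[(a)] $|P_0|\ge r+d(k+\rho)$;
\item[(b)] $\mu_P(e)\ge2/(d+1)$ whenever $e\in\Gamma$, $P\subseteq P_0$ and $|P|\ge r$.
\end{enumerate}
Let $F^-$ be a near-factor, and let $\varphi$ be a rainbow coloring of $\Gamma\cap F^-$ that uses no color of $P_0$. Then there is a factor $F$ such that
\begin{enumerate}
\item[(R1)] $|F\setminus F^-|\le t\rho$;
\item[(R2)] $\Gamma\cap F$ has a rainbow coloring in which all but at most $d\rho$ pairs inherit their color from $\varphi$;
\item[(R3)] if $\Gamma\cap F^-$ is $d$-degenerate, then so is $\Gamma\cap F$.
\end{enumerate}
\end{theorem}

For large $t$, repeated repairs give a factor $F$ for which $\Gamma\cap F$ is sparse and rainbow. We then exchange vertices among two or three classes at a time, until every color is available on a constant proportion of $F$. Hall's theorem finishes the proof. This works for every $k$.

For each of the remaining values of $t$ we may take $k$ large. We build an absorber for colors and extend it to a rainbow tiling that misses boundedly many vertices. Repairs insert these vertices and disturb only $O(\log^2k)$ pairs, which the absorber can recolor.

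\section{Notation and Preliminaries}

We identify graphs with their edge sets, and write $X-x$ and $X+y$ for $X\setminus\{x\}$ and $X\cup\{y\}$. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. Such a graph on $V$ has at most $dn$ edges. We write $x^+=\max\{x,0\}$, and $\alpha\ll\beta$ means that $\alpha>0$ is sufficiently small in terms of $\beta$.

For a probability distribution $\beta$ on $[m]$, let $\mu_\beta(e)=\beta([m]\setminus L(e))$. Thus $\mu_P$ corresponds to the uniform distribution on $P$. Put $\mu_\beta(v,X)=\sum_{x\in X-v}\mu_\beta(vx)$. Averaging the degree condition gives
\begin{equation}\label{deg}
\mu_\beta(v,V)\le k-1\qquad\text{for all }v\in V.
\end{equation}

We use the theorems of Hall and K\H onig on bipartite matchings. We also use Hoeffding's inequality: a sum of $N$ independent variables with values in $[0,t]$ falls short of its mean by $x$ or more with probability at most $\exp(-2x^2/(Nt^2))$.

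\section{Rainbow Absorption Method}

This section and the next are needed only for bounded $t$. Absorption originates with R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, and absorbers for colors alone were used in \cite{MMP}. Put $f=\binom t2$.

\subsection{A fractional factor}
Given a tuple of colors $\mathbf c=(c_{ij})_{1\le i<j\le t}$, a \emph{$\mathbf c$-clique} is a sequence $v_1,\dots,v_t$ with $v_iv_j\in G_{c_{ij}}$ for all $i<j$. The next proof refines the duality argument of Keevash and Mycroft \cite{KM} that is used in \cite{CHWW}.

\begin{lemma}\label{frac}
For every $\mathbf c$ there is a random $\mathbf c$-clique $K$ such that each vertex lies in $K$ with probability $1/k$ and, for each $c\in[m]$, some edge of $K$ lies in $G_c$ with probability at least $1/200$.
\end{lemma}

\begin{proof}
Put $\delta=1/200$, and let $g_c(K)\in\{0,1\}$ indicate whether $K$ has an edge in $G_c$. Given a partial $\mathbf c$-clique $v_1,\dots,v_{i-1}$, at most $(i-1)k$ vertices are unsuitable as $v_i$. In particular, $\mathbf c$-cliques exist.

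Suppose the lemma fails. Separate the convex hull of the vectors $(\mathbf 1_K,(g_c(K))_c)$ from the set $\{\frac1k\mathbf 1\}\times[\delta,\infty)^m$. This gives $y:V\to\mathbb R$ and $\beta_c\ge0$ such that, after adding a constant to $y$, we have $y(V)=0$ and
\begin{equation}\label{sep}
y(K)>\sum_c\beta_c\bigl(g_c(K)-\delta\bigr)\qquad\text{for every $\mathbf c$-clique }K.
\end{equation}
Order $V$ by increasing $y$ and cut it into consecutive blocks $V_1,\dots,V_t$ of size $k$. Let $z_i$ be the minimum of $y$ on $V_i$, so that $\sum z_i\le0$. Any partial clique $v_1,\dots,v_{i-1}$ can be extended \emph{greedily}, with $y(v_i)\le z_i$. Hence some $K$ has $y(K)\le\sum z_i\le0$. So $\beta\ne0$, and we scale to make $\sum\beta_c=1$.

Now \eqref{sep} gives $\sum z_i>-\delta$, that is, $\sum_i\sum_{v\in V_i}(y(v)-z_i)<\delta k$. Call $v\in V_i$ \emph{cheap} if $y(v)\le z_i+8\delta$. Fewer than $k/8$ vertices are not cheap.

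Let $J=\{e:\mu_\beta(e)>3/4\}$, so $\Delta(J)<4k/3$ by \eqref{deg}. The \emph{excess} of a partial clique $v_1,v_2,v_3$ is $\sum_{i\le3}(y(v_i)-z_i)$. By greedy extension and \eqref{sep}, the excess is always greater than $-\delta$. It is greater than $1/4-\delta=49\delta$ if one of the three edges lies outside $J$.

Take $v_1$ with $y(v_1)=z_1$. Let $A$ be the set of cheap candidates for $v_2$ in $V_1\cup V_2$. Fix $v_2\in A$, and let $A'$ be the set of cheap candidates for $v_3$ in $V_1\cup V_2\cup V_3$. Both sets have size at least $7k/8$. Each of their vertices lies with $v_1$ in a triple of excess at most $16\delta$, so $A\cup A'\subseteq N_J(v_1)$. Therefore $A\cap A'\ne\emptyset$. Taking $v_3\in A\cap A'$ gives excess at most $16\delta-(z_3-z_2)$, and so $z_3-z_2<17\delta$.

Finally, as $3k-k/8-k-4k/3>0$, there is a cheap candidate $v_2'\in V_1\cup V_2\cup V_3$ for the second vertex with $v_1v_2'\notin J$. Its greedy extension has excess at most $z_3-z_2+8\delta<25\delta$, a contradiction.
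\end{proof}

\subsection{Rainbow Absorption Lemma}

\begin{lemma}\label{absorb}
Let $1/k\ll\eps\ll\eta,1/t$. There is a family $\mathcal A$ of at most $\eps k$ disjoint copies of $K_t$, with a rainbow coloring $\varphi$ of their union, such that the following hold.
\begin{enumerate}
\item[(A1)] If $W$ is the set of uncovered vertices, then $\Delta(H_c[W])\le|W|/t+\eps^{3/2}k$ for all $c$.
\item[(A2)] For every pair $e$ with $|L(e)|>\eta m$ and every color $c$, at least $\eta^f\eps k/400$ edges $e'$ of $\mathcal A$ satisfy $\varphi(e')\in L(e)$ and $e'\in G_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $N=\lfloor\eps k\rfloor$ independent samples, each consisting of a uniform $\mathbf c\in[m]^f$ and a $\mathbf c$-clique drawn as in Lemma~\ref{frac}. By Hoeffding's inequality and a union bound, both of the following hold with probability $1-o(1)$.
\begin{itemize}
\item For all $v$ and $c$, the samples contain at least $Nd_{H_c}(v)/k-\eps^2k$ vertices of $N_{H_c}(v)$, counted with multiplicity.
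\item For all $e$ and $c$ as in (A2), at least $N\eta^f/200-\eps^2k$ samples have all their colors in $L(e)$ and have an edge in $G_c$.
\end{itemize}
Delete each sample that repeats a color, or that shares a vertex or a color with another sample. The expected number deleted is at most
\[
N\bigl(f^2/m+N(t^2/n+f^2/m)\bigr)\le t^2\eps^2k.
\]
So in some outcome both properties hold and at most $2t^2\eps^2k$ samples are deleted. The remaining samples satisfy (A2). Every degree in $H_c[W]$ is at most $k-N+(1+2t^3)\eps^2k$, and $|W|/t\ge k-N$. This gives (A1).
\end{proof}

\section{Rainbow Almost Cover}

We use a local improvement argument of a kind familiar from uncolored tiling problems. A \emph{rainbow partition} is a partition of $V$ into parts of size at most $t$, together with a rainbow coloring of its pairs. A part is \emph{small} if it has fewer than $t$ vertices. The number of unused colors is $\sum_X|X|(t-|X|)/2$, summed over the parts, which is at least the number of small parts.

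Put $M=t+1$ and
\[
\psi(i)=t(M^t-M^{t-i})-i(M^t-1),\qquad\Psi=\sum_X\psi(|X|).
\]
The function $\psi$ is concave and vanishes at $0$ and $t$. Hence $\Psi$ is a nonnegative integer, and it is at most $tM^t$ times the number of small parts.

\begin{lemma}\label{cover}
Let $W$ be a union of parts of a rainbow partition, with $|W|=qt$. Let $\Gamma'$ be a graph and let $s\ge0$. Suppose that $W$ contains more than $t^2(s+t)$ small parts, and that each $v\in W$ has degree at most $q+s$ in $(H_c\cup\Gamma')[W]$ for at least $t^2$ unused colors $c$.

Then moving at most $t$ vertices between parts in $W$ gives a rainbow partition with smaller $\Psi$. At most $t^2$ pairs are destroyed and at most $t^2$ are created. The new pairs lie outside $\Gamma'$, and the surviving pairs keep their colors.
\end{lemma}

\begin{proof}
Choose parts $K_1,\dots,K_t$ in $W$ of the same size $i<t$. Give their vertices $u$ distinct unused colors $c(u)$ for which the degree bound holds. Join $K_j$ to $x\in W\setminus\bigcup_lK_l$ if $xu\in G_{c(u)}\setminus\Gamma'$ for all $u\in K_j$. Each $K_j$ is joined to at least $qt-i(q+s)-ti$ vertices.

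Suppose that for some other part $Y$ this bipartite graph has a matching of size $h=(|Y|-i)^++1$ into $Y$. Move the matched vertices to their partners, and color each new pair $xu$ with $c(u)$. Since $|Y|-h\le i-1$ and $h<M$, the change in $\Psi$ is at most $t(M-1)(hM^{t-i-1}-M^{t-i})<0$, as required.

Otherwise, by K\H onig's theorem, each part $Y$ meets at most $t(|Y|-i)^+$ edges of the bipartite graph. We have $(|Y|-i)^+\le|Y|(1-i/t)$, with a gap of at least $1/t$ when $Y$ is small. If $W$ contains $N$ small parts, it follows that
\[
q(t-i)-i(s+t)\le\sum_{Y\subseteq W}(|Y|-i)^+\le q(t-i)-N/t.
\]
Thus $N\le t^2(s+t)$, a contradiction.
\end{proof}

\section{The proof of Theorem~\ref{repair}}

Searching from the hole, searching from the spare vertex, and counting solo neighbors are ideas from \cite{KK,KKMS}. We arrange them so that all paths are short, and so that colors can be reserved while the searches run.

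\subsection{Palettes and stages}
We change the near-factor by removing vertices from parts and \emph{inserting} them into other parts. An inserted vertex always has at most $d$ neighbors in $\Gamma$ in its new part, so (R3) is automatic. We shall make at most $\rho$ insertions and color only the pairs of $\Gamma$ that they create. This gives (R1) and (R2).

We keep a \emph{palette} $P$ of free colors, initially $P_0$. In Section~\ref{budget} we check that $|P|\ge r$ throughout. Let $y\notin X\subseteq V$.
\begin{itemize}
\item The vertex $y$ \emph{can enter} $X$ if there are at most $d$ pairs of $\Gamma$ between $y$ and $X$, and they have a rainbow coloring from $P$. To make a \emph{reservation} for $y$ at $X$, we fix such a coloring and remove its colors from $P$. They are used if $y$ is later inserted into $X$ or a subset of $X$.
\item The set $X$ \emph{blocks} $y$ if $\mu_{P'}(y,X)\ge1$ for all $P'\subseteq P$ with $|P'|\ge r$.
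\end{itemize}
Being blocked and being unable to enter both persist when $P$ shrinks.

\begin{claim}\label{free}
If $X$ does not block $y$, then there are at most $d-1$ pairs of $\Gamma$ between $y$ and $X$. Each has a color of $P$ in its list, and all but at most one have more than $2d$. In particular, $y$ can enter $X$.
\end{claim}

\begin{proof}
Take $P'\subseteq P$ with $|P'|\ge r$ and $\mu_{P'}(y,X)<1$. By (b) there are at most $d/2\le d-1$ such pairs. Each has $\mu_{P'}<1$, and at most one has $\mu_{P'}\ge1/2$. Since $r/2\ge2d$, the lists are as claimed, and we can color greedily from the shortest list.
\end{proof}

We proceed in stages. A stage begins with a near-factor with hole $Q$ and spare vertex $v$, and a set $U$ consisting of $v$ and $q-1$ of the classes, such that
\begin{enumerate}
\item[(S1)] $\mu_{P'}(y,U\cup Q)\le q-1$ for all $y\in U$ and all $P'\subseteq P$ with $|P'|\ge r$;
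\item[(S2)] some vertex of $U$ holds a reservation at $Q$.
\end{enumerate}
Initially $q=k$ and $U=V\setminus Q$, and (S1) follows from \eqref{deg}. Also $\sum_{y\in U}\mu_{P_0}(y,Q)\le(t-1)(k-1)<|U|$. So some $y\in U$ is not blocked by $Q$, and we can arrange (S2). Each stage either produces a factor or passes to a stage with smaller $q$.

\subsection{The backward search}
Put $X_1=Q_1=Q$. For $i=2,3,\dots$ we choose a vertex $x_i\in U_i:=U\setminus(X_2\cup\dots\cup X_{i-1})$ and a \emph{parent} $p(i)<i$, together with a reservation for $x_i$ at $Q_{p(i)}$. For $i=2$ we use (S2). For $i>2$, let $p(i)$ be the least $j<i$ such that some vertex of $U_i$ can enter $Q_j$, and let $x_i$ be such a vertex. If $x_i\ne v$, let $X_i$ be its class and put $Q_i=X_i-x_i$. The search stops when $x_i=v$ or when there is no such $j$.

The function $p$ is nondecreasing, and by Claim~\ref{free},
\begin{equation}\label{early}
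Q_j\text{ blocks every vertex of }U_i\text{ whenever }j<p(i).
\end{equation}
To \emph{open} $Q_j$, follow the tree path from $1$ to $j$, and for each index $i>1$ on it move $x_i$ into $Q_{p(i)}$. This makes $Q_j$ the hole.

\begin{claim}\label{depth}
Opening any $Q_j$ takes at most $3t\ln k+2$ insertions.
\end{claim}

\begin{proof}
Suppose that $h=p(p(i))$ and $g=p(h)$. By \eqref{early}, the set $Q_h$ blocks all $(q-i+1)t+1$ vertices of $U_i$, and each vertex of $Q_h$ is blocked by $Q_1,\dots,Q_{g-1}$. Hence (S1) gives
\[
(q-i+1)t<\sum_{w\in Q_h}\mu_P(w,U_i)\le(t-1)(q-g).
\]
So the positive integer $q-i+1$ is multiplied by at most $1-1/t$ in every three steps along the path.
\end{proof}

If the search stops with $x_i=v$, we open $Q_{p(i)}$, insert $v$, and have a factor. Assume instead that it stops with $X_1,\dots,X_a$ defined and no further choice possible. Then $a\ge2$. Put $B=U_{a+1}$ and $b=q-a$, so that $|B|=bt+1$. Let $P_1$ be the palette at this moment.

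No vertex of $B$ can enter any of $Q_1,\dots,Q_a$, so each of these sets blocks all of $B$. Applying (S1) to $v$, and to the vertices of $Q_2$, gives
\begin{equation}\label{shrink}
1\le b\le(1-1/t)(q-1).
\end{equation}
Call $X_i$ a \emph{leaf} if $p(a)<i\le a$, and let $\ell=a-p(a)\ge1$ be the number of leaves. The index of a leaf is not a parent. So opening $Q_j$ does not change any leaf other than $X_j$.

\subsection{The forward search}
Put $B_0=\{v\}$. To obtain $B_{s+1}$ from $B_s$, examine the classes $Y\subseteq B\setminus B_s$ one at a time. If some $y\in B_s$ is not blocked by $Y$, make a reservation for one such $y$ at $Y$, and add $Y$. This takes at most $d-1$ colors. Let $b_s$ be the number of classes in $B_s$.

Any vertex of $B_s$ can be made the spare vertex by at most $s$ insertions within $B_s$. Indeed, for $y'\in Y$ as above, first make $y$ spare, then remove $y'$ and insert $y$ into $Y-y'$. Also $b_1\ge1$, since otherwise $q$ disjoint subsets of $U\cup Q$ would block $v$. Fix a class $Y_1\subseteq B_1$.

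We stop at the least $s\ge1$ for which
\begin{equation}\label{stop}
t(b_{s+1}-b_s)\le b-b_{s+1}.
\end{equation}
Whenever \eqref{stop} fails, $0\le b-b_{s+1}<\frac t{t+1}(b-b_s)$. Hence $s\le(t+1)\ln k+2$.

Let $P\subseteq P_1$ be the palette after this search. We show in Section~\ref{budget} that
\begin{equation}\label{palette}
|P|\ge r+b.
\end{equation}

\subsection{Solo vertices}
Write $\mu=\mu_P$ and $\sigma=2-2/|P|$. A pair $e\in\Gamma$ is \emph{dead} if $\mu(e)=1$. Let $w$ lie in a leaf $X_i$. We say that $y\in B$ is \emph{solo at $w$} if $yw$ is dead and $\mu(y,X_i)<\sigma$.

\begin{claim}\label{solo}
Let $y\in B$ and let $X_i$ be a leaf.
\begin{enumerate}
\item[(i)] Either $\mu(y,X_i)\ge\sigma$, or $y$ is solo at a vertex of $X_i$.
\item[(ii)] If $y$ is solo at $w\in X_i$, then $w\ne x_i$, and there are at most $d-1$ pairs of $\Gamma$ between $y$ and $X_i-w$. Each has at least three colors of $P$ in its list, and all but at most one have more than $2d$.
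\end{enumerate}
\end{claim}

\begin{proof}
Suppose that $\mu(y,X_i)<\sigma$. By (b) there are at most $d$ pairs of $\Gamma$ between $y$ and $X_i$. At most one has fewer than two colors in $P$, and at most two have at most $|P|/3$. If none were dead, we could color them greedily, as $|P|/3\ge d$. Then $y$ could enter $Q_i$, which is false. This proves (i).

In (ii) we have $\mu(y,X_i-w)<1-2/|P|$. So each pair has at least three colors in $P$, and Claim~\ref{free} applies to $X_i-w$. In particular $y$ can enter $X_i-w$, and therefore $w\ne x_i$.
\end{proof}

\begin{claim}\label{cases}
At least one of the following holds.
\begin{enumerate}
\item[(I)] Some $y\in B$ is solo at a vertex $w$ of a leaf $X_i$, and some $Q_j$ with $j\ne i$ does not block $w$ with respect to the palette $P_1$.
\item[(II)] Two distinct vertices $y_1,y_2\in B_s$ are solo at the same vertex $w$ of a leaf $X_i$, and either $y_1y_2$ is not dead or $y_1,y_2\in Y_1+v$.
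\end{enumerate}
\end{claim}

\begin{proof}
Assume that (I) fails. We first show that $\ell\ge b$. Let $S$ be the set of vertices of the leaf $X_a$ at which some vertex of $B$ is solo. Each $w\in S$ is blocked by $Q_1,\dots,Q_{a-1}$, so $\mu(w,B)\le b$ by (S1). By \eqref{early} and (S1), every $w\in X_a$ has $\mu(w,B)\le q-p(a)=b+\ell$.

Suppose that $\ell\le b-1$. As $b+\ell\le k-1$, we get $\ell+1\le k/2\le r$, and so $|P|\ge b+\ell+1$. Thus
\[
\sigma b\ge(b+\ell+1)(1-1/|P|)\ge b+\ell.
\]
By Claim~\ref{solo}(i), each $y\in B$ contributes at least $1$ to the middle expression in
\[
bt+1\le\sum_{w\in S}\mu(w,B)+\frac1\sigma\sum_{w\in X_a\setminus S}\mu(w,B)\le bt.
\]
This contradiction proves $\ell\ge b$. It follows that $b<k/2$, and so $|P|>2b$.

For $y\in B_s$, let $u(y)$ be the number of dead pairs from $y$ to $B_s$. Let $z(y)$ be the number of leaves containing no vertex at which $y$ is solo. The vertex $y$ is blocked by all $a$ sets $Q_j$, and by the $b-b_{s+1}$ classes in $B\setminus B_{s+1}$. So (S1) and Claim~\ref{solo}(i) give
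\[
z(y)(1-2/|P|)\le b_{s+1}-1-u(y).
\]
The integer $h=b_{s+1}-u(y)$ therefore lies in $[1,b]$, and $h(1-2/|P|)>h-1$. Hence $z(y)\le h-1$. Thus $y$ is solo at no fewer than $\ell-b_{s+1}+1+u(y)$ vertices.

Let $I$ be a maximal set with $Y_1+v\subseteq I\subseteq B_s$ in which every dead pair lies inside $Y_1+v$. Then $|I|\ge t+1$. By maximality, $\sum_{y\in I}(1+u(y))\ge|B_s|=tb_s+1$. Using $\ell\ge b$ and \eqref{stop}, the number of pairs $(y,w)$ with $y\in I$ solo at $w$ is at least
\[
(t+1)(\ell-b_{s+1})+tb_s+1=t\ell+(\ell-b_{s+1})-t(b_{s+1}-b_s)+1>t\ell.
\]
The leaves have only $t\ell$ vertices, so (II) holds.
\end{proof}

\subsection{Passing to the next stage}
Suppose that (I) holds. Cancel the forward reservations, so that the palette is $P_1$ again. By Claims~\ref{free} and~\ref{solo}(ii), we can make reservations for $w$ at $Q_j$ and for $y$ at $X_i-w$ simultaneously. Indeed, there are fewer than $2d$ pairs to color, and the two possibly short lists have sizes at least $1$ and $3$. Open $Q_j$ and move $w$ into it. The new hole is $Q'=X_i-w$. Put $U'=B$.

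Suppose that (I) fails, so that (II) holds. Make $y_1$ the spare vertex and open $Q_i$. Remove $w$ from $Q_i$ and insert $y_1$. The new hole is $Q'=Q_i-w+y_1$, and $w$ is spare. Put $U'=B-y_1+w$.

In this case we need colors for $y_1$ at $Q_i-w$, and a reservation for $y_2$ at $Q'$. Each involves at most $d$ pairs of $\Gamma$. If $y_1y_2\in\Gamma$ lies in $Y_1+v$, then it already has a color, either as a pair of $Y_1$ or from the reservation for $v$ at $Y_1$. That color is not in use once $y_1$ is spare, and we put it in the reservation for $y_2$. Otherwise $y_1y_2$ is not dead. In either event fewer than $2d$ pairs remain to be colored from $P$. At most three of their lists have size at most $2d$, and these have sizes at least $1$, $3$ and $3$. So we can color greedily. We cancel the unused forward reservations.

In both cases (S2) holds for $U'$ and $Q'$, and the new palette is contained in $P_1$. The $a-1$ sets $Q_j$ with $j\ne i$ are disjoint from $U'\cup Q'$. With respect to $P_1$, each of them blocks every vertex of $U'\subseteq U$; for $w$ in the second case, this is because (I) fails. Hence (S1) holds with $q'=q-(a-1)=b+1$.

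\subsection{Counting insertions and colors}\label{budget}
The arguments above use the size of the palette only up to the current moment, so we may verify the palette bounds by induction on time.

By \eqref{shrink} there are at most $\min\{k,1+t\ln k\}$ stages. In one stage each part receives at most one vertex, and the number of insertions is also at most
\[
(3t\ln k+2)+((t+1)\ln k+2)+1\le5t(1+\ln k).
\]
So there are at most $\rho$ insertions in total.

Count the reservation in (S2) as the first backward reservation of its stage. A completed stage makes $a-1=q-q'$ backward reservations. So the stages before the current one made $k-q$ of them, and the current one makes at most $q$. Apart from the current forward search, every other color missing from $P_0$ was reserved for an insertion that is carried out. These account for at most $d\rho$ colors. During a backward search we therefore have $|P|\ge|P_0|-dk-d\rho\ge r$. During a forward search there have been fewer than $k-b$ backward reservations, so
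\[
|P|\ge|P_0|-d(k-b)-d\rho-(d-1)b\ge r+b.
\]
This proves \eqref{palette} and completes the proof of Theorem~\ref{repair}.\qed

\section{The proof of Theorem~\ref{large}}

\subsection{An exchange lemma}
Fix a factor. An \emph{option} is a pair $(u,Y)$, where $Y$ is a class and $u\notin Y$. There are $n(k-1)$ options.

\begin{lemma}\label{exchange}
Let $k\ge4$, and let $Z$ be a graph on $V$ with $\Delta(Z)\le k-1$. Suppose that all but at most $n(k-1)/500$ options are declared \emph{allowed}. Then for some $s\in\{2,3\}$ there are distinct classes $Y_i$ and vertices $u_i\in Y_i$, indexed by $i\in\mathbb Z_s$, such that each $(u_i,Y_{i+1})$ is allowed and $u_i$ has no $Z$-neighbor in $Y_{i+1}-u_{i+1}$.
\end{lemma}

\begin{proof}
Suppose there is no such exchange. We show that $Z$ has too many paths of length two. Delete the edges of $Z$ inside classes. The \emph{degree} of $(u,Y)$ is the number of neighbors of $u$ in $Y$. Put $N=t\binom k2$ and $\delta=1/250$. Then $|Z|\le N$, and at most $\delta N$ options are not allowed.

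Write $X\to Y$ if some allowed option $(x,Y)$ with $x\in X$ has degree $0$. This relation has no cycle of length two or three. Extend it to a tournament $\Rightarrow$ on the classes. If $X\Rightarrow Y$, $x\in X$ and $y\in Y$, call $(x,Y)$ \emph{forward} and $(y,X)$ \emph{backward}. Call a backward option \emph{good} if it is allowed and has degree $1$, and call its edge good too. Call a forward option good if it is allowed and its degree is not $1$. All other options and edges are \emph{bad}.

The $N$ backward options have total degree at most $N$, and the allowed ones have positive degree. So at most $\delta N$ of them have degree at least $2$. Hence there are at most $2\delta N$ bad backward options, and at most $2\delta N$ bad edges. If an allowed forward option has degree $1$, its edge is bad, since otherwise its ends form an exchange. So at most $3\delta N$ forward options are bad.

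Suppose that $X\Rightarrow Y$ but $X\not\to Y$. Let there be $i$ bad forward options and $j$ bad edges between these classes. The good forward options have degree at least $2$, and there are at most $t$ good edges. So $2(t-i)\le t+j$, that is, $2i+j\ge t$. Thus there are at most $8\delta\binom k2$ such pairs of classes. It follows that at least $(1-24\delta)\binom k3$ triples of classes can be labeled so that $X\to W\to Y$ and $X\to Y$.

A \emph{flag} is such a triple together with a vertex $y\in Y$. With $T=t\binom k3$, there are at least $(1-24\delta)T$ flags. A flag is good if $(y,X)$ and $(y,W)$ are good, say with edges $yx$ and $yw$, and if $(x,W)$ and $(w,X)$ are good as well. At most $2\delta N(k-2)$ flags fail the first requirement. At most $5\delta N(k-1)$ further flags fail the second, because $y$ is a neighbor of $x$ and of $w$. Since $7\delta N(k-1)\le32\delta T$ for $k\ge4$, the number of good flags is at least $(1-56\delta)T>3T/4$.

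Consider a good flag, and let $w'\in W$ witness $W\to Y$. If $(x,W)$ had degree $0$, then $y,x,w'$ would form an exchange. So $x$ has at least two neighbors in $W$. Consequently at least four paths of length two contain $y$ and meet both $X$ and $W$: one centered at $y$, one at $w$, and two at $x$. Each such path determines its flag. Hence $Z$ has more than $3T$ paths of length two. But it has at most $n\binom{k-1}2=3T$.
\end{proof}

\subsection{Making every color available}

\begin{proof}[Proof of Theorem~\ref{large}]
Put $\theta=10^{-5}$, $d=10^8$ and $\Gamma=\{e:\mu_{[m]}(e)>\theta\}$. By \eqref{deg}, $\Delta(\Gamma)\le(k-1)/\theta$. Call a factor $F$ \emph{admissible} if $\Gamma\cap F$ is $d$-degenerate and rainbow.

We first find an admissible factor. With $D=\max\{k,t\}\ge10^{20}$, we have
\begin{equation}\label{room}
\frac{d(n+k+\rho)}m\le d\left(\frac4t+\frac{20(1+\ln D)^2}D\right)\le\frac\theta2.
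\end{equation}
Write $V=\{v_1,\dots,v_n\}$ and $\Gamma_j=\Gamma[\{v_1,\dots,v_j\}]$, and let $F_0$ be any factor. Suppose that $\Gamma_{j-1}\cap F_{j-1}$ is $d$-degenerate and has a rainbow coloring. Make $v_j$ spare, and let $P_0$ be the set of unused colors, so that $|P_0|\ge m-dn$. Apply Theorem~\ref{repair} to $\Gamma_j$ with $r=(1-\theta/2)m$. Condition (a) follows from \eqref{room}. Condition (b) holds because $\mu_P(e)\ge\theta/2$ whenever $e\in\Gamma$ and $|P|\ge r$. We obtain a factor $F_j$ with $\Gamma_j\cap F_j$ rainbow and $d$-degenerate. Thus $F_n$ is admissible.

Put $\lambda=1/(10t)$ and $g_c(F)=|F\cap G_c|$. Choose an admissible $F$ that minimizes
\[
\Phi(F)=\sum_{c\in[m]}\exp(-\lambda g_c(F)),
\]
and write $g_c=g_c(F)$. We claim that
\begin{equation}\label{many}
g_c\ge\theta m\qquad\text{for all }c.
\end{equation}
If $k\le3$, then $g_c\ge m-|H_c|\ge m-n$, which suffices. Let $k\ge4$, and suppose that \eqref{many} fails. The distribution $\beta_c=\exp(-\lambda g_c)/\Phi(F)$ has entropy $\lambda\sum\beta_cg_c+\ln\Phi(F)\le\ln m$. Since $\ln\Phi(F)\ge-\lambda\theta m$ and $t\le2\sqrt m$, this gives
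\begin{equation}\label{avg}
\sum_c\beta_cg_c\le\theta m+10t\ln m\le2\theta m=\theta n(t-1).
\end{equation}

Fix a rainbow coloring of $\Gamma\cap F$, and let $P$ be the set of unused colors, so that $|P|\ge m/2$. Let $Z$ consist of the pairs $e\in\Gamma$ with $|L(e)\cap P|<3d$. Each has $\mu_P(e)>1-6d/m\ge1-1/k$. Hence $\Delta(Z)\le k-1$ by \eqref{deg}.

For $u$ in a class $X$, allow the option $(u,Y)$ if
\[
\sum_{x\in X-u}(1-\mu_\beta(ux))\le\frac{t-1}{10},\qquad
\mu_\beta(u,Y)\le\frac{t-1}{10},\qquad
|N_\Gamma(u)\cap Y|\le d.
\]
By \eqref{avg}, the first condition fails for at most $20\theta n$ vertices. For each $u$, the second fails for at most $10(k-1)/(t-1)$ classes, and the third for at most $(k-1)/(\theta d)$ classes. As $20\theta+10/(t-1)+1/(\theta d)<1/500$, Lemma~\ref{exchange} applies.

Let $F'$ be obtained by replacing $u_{i+1}$ with $u_i$ in each $Y_{i+1}$. Each moved vertex has at most $d$ neighbors in $\Gamma$ in its new class. The at most $3d$ new pairs of $\Gamma$ lie outside $Z$, so they can be colored greedily from $P$. Thus $F'$ is admissible.

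Let $a_c$ and $b_c$ count the edges of $G_c$ among the added and the removed pairs, respectively. Both are at most $3t$, and
\[
\sum_c\beta_ca_c\ge0.9s(t-1),\qquad\sum_c\beta_cb_c\le0.1s(t-1).
\]
For $|x|\le0.3$ we have $\exp(x)\le1+x+0.3|x|$. Therefore
\[
\frac{\Phi(F')}{\Phi(F)}=\sum_c\beta_c\exp(\lambda(b_c-a_c))\le\sum_c\beta_c(1+1.3\lambda b_c-0.7\lambda a_c)<1.
\]
This contradicts the choice of $F$ and proves \eqref{many}.

It remains to check Hall's condition. Suppose that the lists of some $E\subseteq F$ contain fewer than $|E|$ colors in all. Some color is absent from all these lists, so $|E|\le(1-\theta)m$ by \eqref{many}. Then every $e\in E$ has $|L(e)|<(1-\theta)m$, and so $E\subseteq\Gamma\cap F$. This is impossible, since $\Gamma\cap F$ is rainbow. Hence $F$ is rainbow.
\end{proof}

\section{The proof of Theorem~\ref{main}}

By \cite{JK} and Theorem~\ref{large}, only the finitely many values $3\le t<10^{20}$ remain. So we may fix $t$ and choose
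\[
1/k\ll\eps\ll\eta\ll\alpha\ll1/t.
\]
Implicit constants in this section depend only on $t$. Let $\Gamma=\{e:|L(e)|\le\eta m\}$, so that $\Delta(\Gamma)\le2k$ by \eqref{deg}. Take $\mathcal A$ and $W$ from Lemma~\ref{absorb}. The cliques of $\mathcal A$ and the singletons of $W$ form a rainbow partition.

\medskip
\noindent\emph{Covering almost all vertices.}
We apply Lemma~\ref{cover} repeatedly, in three rounds. Each round ends because $\Psi$ decreases.

In the first round we work in $W$, with $\Gamma'=\Gamma$ and $s=\alpha k/(2t^2)$, until fewer than $\alpha k$ small parts remain. To check the hypothesis, fix $v\in W$. We have $\sum_cd_{\Gamma\cap G_c}(v)\le2k\eta m$. So $d_{\Gamma\cap G_c}(v)>s/2$ for at most $8t^2\eta m/\alpha\le\alpha k/2$ colors. At least $\alpha k$ colors are unused, and by (A1) at least $\alpha k/2\ge t^2$ of them are suitable for $v$. This round creates no pair of $\Gamma$.

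In the second round we work in $W$, with $\Gamma'=\emptyset$ and $s=\eps^{3/2}k$. By (A1) every unused color is suitable. We start with $\Psi=O(\alpha k)$, so after $O(\alpha k)$ steps only $O(\eps^{3/2}k)$ small parts remain.

In the third round we work in $V$, with $\Gamma'=\emptyset$ and $s=0$. After $O(\eps^{3/2}k)$ steps at most $t^3$ small parts remain. Only this round affects $\mathcal A$.

Let $\varphi$ be the resulting coloring, restricted to the parts of size $t$. Its domain contains $O((\alpha+\eps)k)\le k/4$ pairs of $\Gamma$. It also contains all but $O(\eps^{3/2}k)$ edges of $\mathcal A$, with their original colors.

\medskip
\noindent\emph{Inserting the last vertices.}
Let $v_1,\dots,v_h$ be the vertices of the small parts, so that $t\mid h$ and $h\le t^4$. Group them arbitrarily into classes to obtain a factor $F_0$. Let $\Gamma_j$ consist of the pairs of $\Gamma$ that avoid $v_{j+1},\dots,v_h$. Then $\varphi$ colors $\Gamma_0\cap F_0$.

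For $j=1,\dots,h$, make $v_j$ spare in $F_{j-1}$, and apply Theorem~\ref{repair} to $\Gamma_j$ with $d=2$ and $r=k/2$ to obtain $F_j$. Here $P_0$ consists of all colors not currently used on the pairs of $\Gamma_j$ in the near-factor. Since $m\ge3k$ and $\rho=O(\log^2k)$, property (R2) of the earlier steps gives
\[
|P_0|\ge3k-k/4-2h\rho\ge r+2(k+\rho).
\]
Also $\mu_P(e)\ge1-2\eta m/k\ge2/3$ for $e\in\Gamma$ and $|P|\ge r$. So each application is valid.

Put $F=F_h$. We have a rainbow coloring of $\Gamma\cap F$. Extend it by giving each $e\in F\setminus\Gamma$ the color $\varphi(e)$, provided this is defined and is not already used. By (R1) and (R2), all but $O(\log^2k)$ of the $m$ pairs of $F$ now carry the color given to them by $\varphi$. In particular, only $O(\log^2k)$ pairs are uncolored, and none of these is in $\Gamma$. Moreover, all but $O(\eps^{3/2}k)$ edges of $\mathcal A$ are still present with their original colors.

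\medskip
\noindent\emph{Absorbing the last colors.}
Match the uncolored pairs with the equally many unused colors. Suppose that $e$ is matched with $c$. By (A2), at least $\eta^f\eps k/800$ surviving edges $e'$ of $\mathcal A$ satisfy $\varphi(e')\in L(e)$ and $e'\in G_c$. We can therefore choose a different such edge $e'$ for each $e$. Give $e$ the color $\varphi(e')$, and give $e'$ the color $c$. This is a rainbow coloring of $F$.\qed

\section{Concluding Remarks}

Conjecture~\ref{conj} remains open only for $3\le t<10^{20}$ and $n<n_0$. The proof does not use the regularity lemma, and a value of $n_0$ could be extracted from it. We have not optimized the constants, and this value would be far too large for a computer search.

For the pairs with short lists, Theorem~\ref{repair} needs only about $2.5k$ free colors when $d=2$, $t$ is fixed and $k$ is large. This is fewer than the $3k$ colors present for triangles. Most of the loss in the constants comes from making sure that every color is used. A proof of the remaining cases, starting with $t=3$, seems to need an exact argument for that step.

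\end{document}
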